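\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\HD}{\mathbf{HD}(M)}
\newcommand{\QHD}{\mathbf{QHD}(M)}
\newcommand{\dQHD}{\mathbf{dQHD}^*(M)}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}(P)}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large\bfseries On the Existence of Local and of Covariant States\\ in Quantum Holonomy Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3ex

\begin{abstract}
Two routes to a kinematical Hilbert space for quantum holonomy theory have been left unfinished. The first uses local semi-classical states on the flow-dependent algebra $\dQHD$, whose existence Aastrup and Grimstrup assumed. We show that their functional is not positive. We then construct a family of local functionals without a cut-off and prove that these are states if and only if they obey an uncertainty relation. The second route uses the $\QHD$ algebra itself, whose known separable and strongly continuous representations are Gaussian and break the gauge symmetry. We show that no choice of Gaussian measure avoids this. Finally, we construct a faithful, separable and strongly continuous representation of $\QHD$ in which all gauge transformations and all diffeomorphisms act unitarily.
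\end{abstract}

\tableofcontents

\section{Introduction}

Quantum holonomy theory \cite{QHT} starts from the parallel transport of spinors along flows on a three-dimensional manifold $M$. These transports generate a $C^*$-algebra $\HD$ of operator valued functions of an $SU(2)$ connection. Adding translations of the connection gives the $\QHD$ algebra, which contains the canonical commutation relations of the Ashtekar variables. The theory then needs a state.

In \cite{AG} Aastrup and Grimstrup proposed one on a flow-dependent algebra $\dQHD$, where electric fields are inserted along the paths of a flow. Their functional is local: the expectation value of a holonomy is a classical holonomy, damped along the path. They derived conditions that positivity imposes at low orders in the quantization parameter $\kappa$, and assumed that these can be solved. They also left open whether the functional is continuous on $\HD$, and argued informally that different classical geometries have zero overlap.

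Later work gave up locality \cite{AG2}. In \cite{AG3} the same authors proved that $\QHD$ has separable and strongly continuous representations, using Gaussian measures defined by a Sobolev norm. These depend on a background metric and break the gauge symmetry, and \cite{AG3} names a gauge covariant representation as the goal. The subsequent constructions \cite{AG4,AG5} fix a gauge, and \cite{AG5} assumes that there is no Gribov ambiguity. Outside this programme, the representation used in loop quantum gravity \cite{AL} is covariant, but neither separable nor strongly continuous. Thiemann's Fock representations \cite{Th} implement both gauge transformations and diffeomorphisms, but their basic fields are smeared half-densities rather than holonomies.\\

In this paper we address both existence problems.

For the first we construct local functionals on $\dQHD$, labelled by a classical point and by the covariance per unit length of the connection and the electric field. We find the necessary and sufficient condition for these to be states (Theorem \ref{local}). The prescription of \cite{AG} violates it, because it gives the electric field no variance. The states that do exist have the proposed form on holonomies and are continuous on $\HD$. Their overlap vanishes (Theorem \ref{overlap}), and they reproduce the spatial Dirac operator exactly (Proposition \ref{dirac}).

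For the second we show that no Gaussian measure on square integrable connections with full support is quasi-invariant under gauge transformations (Theorem \ref{nogauss}). Thus the defect of \cite{AG3} cannot be repaired by another choice of norm. We then construct a separable and strongly continuous representation of $\QHD$ that is covariant under all gauge transformations and, in addition, all diffeomorphisms (Theorem \ref{cov}). No gauge is fixed.

Several ingredients are borrowed. The limit that defines the local states is of Wong--Zakai type \cite{WZ}. Along a single curve it gives a heat kernel measure on $SU(2)$, as used on graphs in \cite{ALMMT}, and a pair of quantum white noises in the sense of \cite{HP}. The mechanism behind Theorem \ref{nogauss} is Voiculescu's obstruction to quasicentral approximate units \cite{Vo}. Theorem \ref{cov} combines the Gaussian measures of \cite{AG3} with Shavgulidze's measure on a diffeomorphism group \cite{Sh1,Sh2}, which we quote without proof.\\

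The plan is the following. Section 2 defines the algebras. Section 3 constructs the local states and section 4 treats their overlap. In section 5 we turn to covariant states on $\QHD$. Section 6 concerns the Dirac Hamiltonian, and section 7 is a discussion.

\section{The algebras}

\subsection{Holonomy-diffeomorphisms and translations}

Let $M$ be a closed, connected and oriented $3$-manifold, and let $\ca=\Omega^1(M,\mathfrak{su}(2))$ be the space of smooth connections on $P=M\times SU(2)$. We write $A=A^j\tau_j$ with $\tau_j=-i\sigma_j$. Repeated indices $j$ are summed, so that $\tau_j\tau_j=-3$. Holonomies solve $\dot h=hA(\dot\gamma)$, and therefore multiply in the order in which paths are traversed.

Let $\hh$ be the Hilbert space of $\C^2$-valued half-densities on $M$. For a vector field $X$ put $\gamma^X_x(t)=\exp(tX)(x)$, $t\in[0,1]$, and
\begin{equation}
(e^X(A)\psi)(x)=\Hol(\gamma^X_x,A)\,(\exp(X)^*\psi)(x),\qquad\psi\in\hh .
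\end{equation}
Thus $e^X(A)=\exp\nabla_X$, where $\nabla_X=L_X+A(X)$ and $L_X$ is the Lie derivative.

\begin{definition}
$\HD$ is the $C^*$-algebra generated by the functions $A\mapsto fe^X(A)$, $f\in C^\infty(M)$, in the norm $\|F\|=\sup_A\|F(A)\|$. The $*$-algebra $\QHD$ is generated by $\HD$ and the unitary translations $(U_\omega\xi)(A)=\xi(A-\omega)$, $\omega\in\Omega^1(M,\mathfrak{su}(2))$.
\end{definition}

The automorphism group $\Aut=C^\infty(M,SU(2))\rtimes\Diff(M)$ acts on $\hh$ by unitaries $u_\Phi$. It acts on $\ca$ by affine maps, whose linear part we call $\Phi_*$. If $\Phi$ covers the diffeomorphism $\phi$, then
\begin{equation}\label{natural}
u_\Phi\, fe^X(A)\,u_\Phi^{-1}=(\phi_*f)\,e^{\phi_*X}(\Phi\cdot A).
\end{equation}

\subsection{The flow-dependent algebra}

The extra generators of $\dQHD$ are holonomy-diffeomorphisms with $n$ electric fields inserted along each path. In \cite{AG} the electric field is localised by a Kronecker function, and the sum over insertion points is formal. We give it a meaning by using an approximate delta function of arc length instead.

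As in \cite{AG} we fix a metric $g$. Embed $(M,g)$ isometrically in $\R^N$ and put
$$
C_\e(v,w)=\delta_\e(x-y)\;v\cdot w,\qquad \delta_\e(z)=\frac{e^{-|z|^2/2\e^2}}{\sqrt{2\pi}\,\e},
$$
for $v\in T_xM$ and $w\in T_yM$. This kernel is smooth and positive definite. Indeed $C_\e(v,w)=\langle u_\e(v),u_\e(w)\rangle$ in $L^2(\R^N,\R^N)$, where $u_\e(v)$ is a constant times $e^{-|x-\,\cdot\,|^2/\e^2}v$.

Consider Hermitian fields $\hat A^j$ and $\hat E^j$, both regarded as one-forms, whose only non-zero commutator is
\begin{equation}\label{ccr}
[\hat A^j(v),\hat E^k(w)]=i\kappa\,\delta^{jk}C_\e(v,w),\qquad\kappa>0 .
\end{equation}
The operators $E^{(n)}_X$ with $n$ insertions are defined by the Dyson series
\begin{equation}\label{gen}
W_X(s)=\sum_{n\ge0}s^nE^{(n)}_X=\Hol(\gamma^X_x,\hat A+s\hat E)\,\exp(X)^*,
\end{equation}
where the fields are ordered along the path. Let $\mathfrak F$ be the $*$-algebra freely generated by $C^\infty(M)$ and the symbols $E^{(n)}_X$, with $(E_X^{(n)})^*=E^{(n)}_{-X}$. We write $e^X=E^{(0)}_X$.

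We define functionals on $\mathfrak F$ by Wick's rule. The mean values of $\hat A$ and $\hat E$ are smooth $\mathfrak{su}(2)$-valued one-forms $A$ and $E$. The ordered contractions of the pair $(\hat A^j(v),\hat E^j(v))$ with the pair $(\hat A^k(w),\hat E^k(w))$ are $\delta^{jk}C_\e(v,w)$ times the matrix
\begin{equation}\label{Gamma}
\Gamma=\begin{pmatrix}a&c+i\kappa/2\\ c-i\kappa/2&b\end{pmatrix},\qquad a,b,c\in\C .
\end{equation}
This is the most general matrix compatible with (\ref{ccr}). We put
$$
\Gamma(s,s')=\Gamma_{11}+s'\,\Gamma_{12}+s\,\Gamma_{21}+ss'\,\Gamma_{22}.
$$

A word $w=f_0W_{X_1}(s_1)f_1\cdots W_{X_p}(s_p)f_p$ determines three things: a composite flow $\phi$, a concatenated path $\gamma=\gamma_x:[0,p]\to M$ from $x$ to $\phi(x)$, and the product $f(x)$ of the $f_k$ at the successive end-points. Let $s(t)=s_k$ on the $k$'th segment. For a unit vector $\psi\in\hh$ we set
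\begin{equation}\label{rhoe}
\rho_\e(w)=\int_M\bar\psi(x)\,f(x)\,G_\e(\gamma_x)\,(\phi^*\psi)(x),
\end{equation}
where $G_\e(\gamma)$ is the Wick expectation of the Dyson series along $\gamma$. The mean values sum to classical holonomies, which leaves
\begin{equation}\label{wick}
G_\e(\gamma)=\sum_{n\ge0}\frac1{n!}\int_{T^n}H(t_1,t_1',\dots,t_n,t_n')\prod_{l=1}^n\Gamma(s(t_l),s(t'_l))\,d\nu_\e(t_l,t'_l).
\end{equation}
Here $T=\{0\le t\le t'\le p\}$ and $d\nu_\e=C_\e(\dot\gamma(t),\dot\gamma(t'))\,dt\,dt'$. The matrix $H$ is the holonomy of $A+s(t)E$ along $\gamma$, with $\tau_{j_l}$ inserted at both $t_l$ and $t_l'$, summed over $j_1,\dots,j_n$. The values of $\rho_\e$ on $\mathfrak F$ are the Taylor coefficients of (\ref{rhoe}) in $s_1,\dots,s_p$.

\begin{lemma}\label{bound}
There is an integer $m$, depending only on $X_1,\dots,X_p$, such that for all $x$, $t$ and $\e$
$$
\int_0^p|C_\e(\dot\gamma(t),\dot\gamma(t'))|\,dt'\le2m\,|\dot\gamma(t)| .
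$$
\end{lemma}

\begin{proof}
A flow line is constant or has nowhere vanishing velocity, and it satisfies $|\ddot\gamma|\le\Lambda|\dot\gamma|$ with $\Lambda$ independent of $x$. Its unit tangent therefore turns at rate at most $\Lambda$. So we can cut $\gamma$ into $m$ arcs, with $m$ independent of $x$, on each of which $e\cdot\dot\gamma\ge|\dot\gamma|/2$ for some unit vector $e$. On such an arc, for any $y$,
$$
\int\delta_\e(y-\gamma(t'))\,|\dot\gamma(t')|\,dt'\le2\int\delta_\e\big(e\cdot(y-\gamma(t'))\big)\,e\cdot\dot\gamma(t')\,dt'\le2 .\qedhere
$$
\end{proof}

For complex $|s_k|\le1$ we have $\|H\|\le3^n\exp\int(\|A(\dot\gamma)\|+\|E(\dot\gamma)\|)$. Hence the $n$'th term of (\ref{wick}) is bounded by
\begin{equation}\label{major}
K^{n+1}/n!
\end{equation}
with $K$ independent of $x$ and $\e$, and locally uniform in $\Gamma$. The same bound holds if the classical holonomies are expanded and each term is replaced by its norm. So all series converge absolutely, and $\rho_\e(y)$ is an entire function of $(a,b,c)$ for each $y\in\mathfrak F$.

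Suppose now that $\Gamma\ge0$, and write $\Gamma_{\alpha\beta}=\langle z_\alpha,z_\beta\rangle$ with $z_\alpha\in\C^2$. On the bosonic Fock space over $\C^2\otimes\C^3\otimes L^2(\R^N,\C^N)$, with vacuum $\Omega$, let $\varphi(\zeta)$ be the sum of the creation and annihilation operators of $\zeta$. The fields
$$
\hat A^j(v)=A^j(v)+\varphi(z_1\otimes e_j\otimes u_\e(v)),\qquad
\hat E^j(v)=E^j(v)+\varphi(z_2\otimes e_j\otimes u_\e(v))
$$
satisfy (\ref{ccr}) and have the prescribed contractions. For $y\in\mathfrak F$ let $y_q$ be obtained by truncating every Dyson series at order $q$. Truncation commutes with the involution, since taking adjoints reverses the path. By absolute convergence
$$
\langle y_q(\psi\otimes\Omega),y_{q'}(\psi\otimes\Omega)\rangle\to\rho_\e(y^*y)\qquad(q,q'\to\infty).
$$
Thus the vectors $y_q(\psi\otimes\Omega)$ converge, and $\rho_\e$ is a state.

The fields $\hat A^j(v)$ commute. Their joint distribution is that of $A+\xi_\e$, where $\xi_\e$ is a Gaussian one-form with covariance $a\,\delta^{jk}C_\e$. This form is almost surely smooth, because $C_\e$ is smooth. So $e^X$ acts as $e^X(A+\xi_\e)$, the relations of $\HD$ hold, and
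\begin{equation}\label{average}
\rho_\e(F)=\mathbb E\,\langle\psi,F(A+\xi_\e)\psi\rangle
\end{equation}
for $F$ in the algebra generated by the $fe^X$.

\begin{definition}
$\dQHD$ is the quotient of $\mathfrak F$ by all relations that hold in the regularised theory. That is, we divide by the common kernel of the GNS representations of the $\rho_\e$, for all $\e>0$, $\Gamma\ge0$, $A$, $E$ and $\psi$.
\end{definition}

The triples $(a,b,c)$ with $\Gamma\ge0$ contain an open subset of $\R^3$. By analyticity $\rho_\e$ therefore descends to $\dQHD$ for every complex $(a,b,c)$.

\section{Local states on $\HD$ and $\dQHD$}

\subsection{Removing the regulator}

For a path $\gamma$ as above let $\nu$ be the following signed measure on $T$. On the diagonal it is $\frac12|\dot\gamma(t)|dt$. On the pairs $t<t'$ with $\gamma(t)=\gamma(t')$ it is $\pm|\dot\gamma(t)|dt$, according to whether the two tangents are parallel or antiparallel. Elsewhere it vanishes. Thus $\nu$ records the length along which $\gamma$ overlaps itself. The overlap may be a Cantor set, since we do not assume analyticity.

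\begin{prop}\label{limit}
For every $\Gamma$ the limit $\rho=\lim_{\e\to0}\rho_\e$ exists on $\dQHD$. It is given by (\ref{rhoe}) and (\ref{wick}) with $\nu_\e$ replaced by $\nu$.
\end{prop}

\begin{proof}
We first show that $\nu_\e\to\nu$ weakly. Let $I$ and $I'$ be the parameter intervals of two non-constant arcs from the proof of Lemma \ref{bound}. Both arcs are embedded, and on each the chord between two points is at least half the arc length between them.

Fix $t\in I$ and consider the measure $\delta_\e(\gamma(t)-\gamma(t'))\dot\gamma(t')dt'$ on $I'$. If $\gamma(t)\notin\gamma(I')$ it tends to zero. If $\gamma(t)=\gamma(t_*)$ with $t_*$ interior to $I'$, substitute $t'=t_*+\e u$. The chord estimate allows dominated convergence, and the limit is the unit tangent at $t_*$ times the point mass at $t_*$. If $I=I'$ and we restrict to $t'\ge t$, we get half of this. The end-points of $I'$ concern only finitely many $t$.

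At a non-isolated point of $\{t\in I:\gamma(t)\in\gamma(I')\}$ the two arcs share arbitrarily short chords, so their tangents are proportional. The isolated points are countable. Integrating over $t$, with Lemma \ref{bound} as the dominating bound, gives $\nu_\e\to\nu$. Since the total variations are bounded, also $\nu_\e^{\otimes n}\to\nu^{\otimes n}$ weakly.

The integrand in (\ref{wick}) is bounded. It is continuous except where one of the times is an integer, or where two times from different pairs coincide. By Lemma \ref{bound} both marginals of $|\nu_\e|$ have densities bounded uniformly in $\e$, and the same then holds for $|\nu|$. An $\eta$-neighbourhood of the discontinuities thus has measure $O(\eta)$, uniformly in $\e$. So each term of (\ref{wick}) converges. By (\ref{major}) we may pass to the limit in the sum over $n$, in the integral over $M$, and in Cauchy's formula for the Taylor coefficients.
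\end{proof}

We write $G$ for the limit of $G_\e$. If $\gamma$ is an embedded arc or loop of length $\ell(\gamma)$ and $s$ is constant, only the diagonal contributes. Each contraction then gives $\tau_j\tau_j=-3$, and
\begin{equation}\label{embedded}
G(\gamma)=e^{-\frac32(a+2cs+bs^2)\ell(\gamma)}\;\Hol(\gamma,A+sE).
\end{equation}
At $s=0$ this is the form $\Hol(\gamma,A+A_q)$ proposed in \cite{AG}, with $A_q(v)=-\frac32a|v|$.

The functional $\rho$ is local, since contractions only connect points that coincide in $M$. For the same reason, and because $\tau_j\otimes\tau_j$ is $SU(2)$-invariant, $\rho$ depends only on the gauge orbit of $(A,E,\psi)$. The part $\Gamma_{12}-\Gamma_{21}=i\kappa$ of a contraction is the commutator of \cite{AG}: it inserts a pair of Pauli matrices along the common part of two paths.

\subsection{The condition for a state}

\begin{thm}\label{local}
For any $A$, $E$ and $\psi$, the functional $\rho$ is a state on $\dQHD$ if and only if $a,b,c$ are real and
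\begin{equation}\label{unc}
a>0,\qquad ab-c^2\ge\frac{\kappa^2}{4}.
\end{equation}
In that case $\rho$ is bounded by the $C^*$-norm on holonomy-diffeomorphisms, and so defines a state on $\HD$.
\end{thm}

\begin{proof}
The stated condition says that $\Gamma\ge0$. If it holds, $\rho$ is a pointwise limit of states, and (\ref{average}) gives $|\rho(F)|\le\|F\|$.

For the converse choose a real $f$ with $f\psi\ne0$, supported in a coordinate ball. Let $X_1$ and $X_2$ equal $\partial_1$ and $\partial_2$ near its support, and put
$$
W(s)=f\,W_{rX_1}(s)W_{rX_2}(s)W_{-rX_1}(s)W_{-rX_2}(s),\qquad y_1=W(0)-f,\quad y_2=W'(0).
$$
For small $r$ and $x$ in the support of $f$, the path of $W(s)$ is a closed square $\lambda$, whose length $\ell(x)$ is of order $r$.

We expand (\ref{wick}), uniformly in $|s|,|s'|\le1$. The measure $\nu$ has total variation $O(r)$, so the terms with $n\ge2$ are $O(r^2)$. Classical holonomies are $1+O(r)$ along parts of $\lambda$, and $1+O(r^2)$ around the whole loop. Hence
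$$
G(\lambda^{\pm1})=1-\tfrac32\ell\,\Gamma(s,s)+O(r^2).
$$
The path of $W(s)^*W(s')$ is $\lambda^{-1}\lambda$, whose two halves overlap with opposite orientation. Therefore
$$
G(\lambda^{-1}\lambda)=1-\tfrac32\ell\,\Gamma(s,s)-\tfrac32\ell\,\Gamma(s',s')+3\ell\,\Gamma(s,s')+O(r^2).
$$
In $(W(s)-f)^*(W(s')-f)$ only the term $3\ell\,\Gamma(s,s')$ survives at first order. Taking Taylor coefficients we find
\begin{equation}\label{small}
\rho(y_\alpha^*y_\beta)=3\,\Gamma_{\alpha\beta}\int_M\ell\,|f\psi|^2+O(r^2).
\end{equation}
If $\rho$ is a state, the left hand side is a positive matrix. Dividing by the integral and letting $r\to0$ gives $\Gamma\ge0$.
\end{proof}

The choice $a=b=\kappa/2$, $c=0$ gives states centred at any classical point $(A,E)$. By (\ref{wick}) every expectation value is then the classical one up to $O(\kappa)$.

Consider now the prescription in section 5 of \cite{AG}. There all electric fields are commuted to the left and replaced by their classical values. This means $\Gamma_{21}=\Gamma_{22}=0$, so (\ref{unc}) fails for every $\kappa>0$. No other ordering helps as long as $b=0$.

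The failure does not depend on our choice of $A_q$. For any bounded $A_q$ and $E$, that prescription evaluates a holonomy along a path of length $O(r)$ as $1+O(r)$. Each electric field, summed along the path, contributes a factor $O(r)$. In $y_2^*y_1$ the electric field already stands to the left of $y_1$, so $\rho(y_2^*y_1)=O(r^2)$. In $y_1^*y_2$ it has to be commuted through $y_1^*$, which gives a non-zero term of order $\kappa r$, as in (\ref{small}). The two numbers are not complex conjugates for small $r$, so the functional is not a state. In particular, corrections to $A_q$ and $E$ of higher order in $\kappa$ cannot restore positivity.

\section{The overlap of local states}

For a smooth embedded loop $\lambda$ put
$$
w(\lambda)=e^{-\frac32a\ell(\lambda)}\,\mathrm{tr}\,\Hol(\lambda,A).
$$

\begin{thm}\label{overlap}
Let $\rho$ and $\rho'$ be two states from Theorem \ref{local}, possibly built from different metrics. If $w(\lambda)\ne w'(\lambda)$ for some $\lambda$, then their GNS representations $\pi$ and $\pi'$ of $\HD$ are disjoint.
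\end{thm}

\begin{proof}
Identify a neighbourhood of $\lambda$ with $D^2\times S^1$, and let $\lambda_x$ be the circle through $x$. Choose $X$ whose time one flow runs once around these circles. Choose distinct small vectors $v_k\to0$ in $\R^2$, and vector fields $Y_k$ equal to $v_k$ near $\lambda$. Let $B$ be a small ball around a point of $\lambda$, on which the functions $w_x=w(\lambda_x)$ and $w'_x=w'(\lambda_x)$ differ everywhere. For real $f\in C_c^\infty(B)$ put
$$
Q_n=\frac1n\sum_{k=1}^nf\,e^{Y_k}(e^X+e^{-X})e^{-Y_k}.
$$
In $SU(2)$ we have $h+h^{-1}=\mathrm{tr}\,h$. So $Q_n$ is multiplication by the scalar function $\frac1n\sum_kf(x)\,\mathrm{tr}\,\Hol(\lambda_{x+v_k},\cdot)$, and $\|Q_n\|\le2\|f\|$.

Fix $x$ and evaluate at $A+\xi_\e$. By (\ref{embedded}) the mean of the $k$'th trace tends to $w_{x+v_k}$ as $\e\to0$. Different loops are disjoint, so the contractions between them tend to zero, and the Wick series for a product of two traces factorises in the limit. Hence
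$$
\limsup_{\e\to0}\;\mathbb E\,\big(Q_n(x)-f(x)w_x\big)^2\le f(x)^2\Big[\Big(\frac1n\sum_{k=1}^nw_{x+v_k}-w_x\Big)^2+\frac4n\Big].
$$
The right hand side tends boundedly to zero as $n\to\infty$.

Let $F$ be a product of holonomy-diffeomorphisms. Holonomies are unitary, so $F^*(Q_n-fw)^2F$ is the same scalar function, transported by a diffeomorphism and multiplied by a bounded function on $M$. Its expectation value therefore also tends to zero. Thus $\pi(Q_n)\to\pi(fw)$ strongly, and likewise $\pi'(Q_n)\to\pi'(fw')$.

If $S$ intertwines $\pi$ with $\pi'$, it follows that $\pi'(f(w-w'))S=0$. Hence $\pi'(f)S=0$ for all $f\in C_c^\infty(B)$. Conjugating with flows moves $B$ over all of $M$, and a partition of unity gives $S=0$.
\end{proof}

In any representation of $\QHD$ where $\rho$ and $\rho'$ are given by vectors, these vectors are therefore orthogonal, as are the subspaces that $\HD$ generates from them. This proves, for our states, the vanishing of the overlap function that was argued in section 6 of \cite{AG}.

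\section{Covariant states on $\QHD$}

To obtain strongly continuous translations we follow \cite{AG3} and look for a measure on a space of continuous connections. Recall that a measure is quasi-invariant under a transformation if it has the same null sets as its image.

\subsection{On Gaussian measures}

The measures in \cite{AG3} are Gaussian, have full support, and live on square integrable connections. We first show that no measure of this kind will do.

\begin{thm}\label{nogauss}
No Gaussian measure with full support on $L^2(M,T^*M\otimes\mathfrak{su}(2))$ is quasi-invariant under all smooth gauge transformations.
\end{thm}

\begin{proof}
Suppose there is one. Its covariance $C$ is injective and of trace class. For $t>0$ put $T_t=C(C+t)^{-1}$. These operators are of trace class, and $T_t\to1$ strongly as $t\to0$.

A gauge transformation acts by an orthogonal operator $O$ followed by a shift, and changes $C$ to $C'=OCO^*$. By the Feldman--H\'ajek theorem \cite{Bo}, $C'=C^{1/2}(1+Z)C^{1/2}$, where $Z$ is Hilbert--Schmidt and $1+Z$ is invertible. The resolvent identity gives
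$$
OT_tO^*-T_t=\big[t^{1/2}(C+t)^{-1}C^{1/2}\big]\;Z\;\big[t^{1/2}C^{1/2}(C'+t)^{-1}\big].
$$
The first bracket is bounded and tends strongly to zero. The last is bounded uniformly in $t$, because $C\le\mathrm{const}\cdot C'$. Hence
\begin{equation}\label{hs}
\|[O,T_t]\|_{HS}\to0\qquad(t\to0).
\end{equation}

Choose smooth functions $\theta_1,\theta_2,\theta_3$ on $M$ that are coordinates on some cube $[0,2\pi]^3\subset M$. Let $O_\mu$ belong to the gauge transformation $\exp(\frac12\theta_\mu\tau_3)$. It multiplies $\tau_1-i\tau_2$ by $e^{i\theta_\mu}$. Take a one-form $\eta$ that vanishes outside the cube and for which $|\eta|^2d\mathrm{vol}$ is a constant multiple of $d^3\theta$ inside it. After normalising $\eta$, the vectors
$$
e_n=e^{in\cdot\theta}\,\eta\,(\tau_1-i\tau_2),\qquad n\in\mathbb Z^3,
$$
are orthonormal in the complexified space, and $O_\mu e_n=e_{n+\hat\mu}$.

The sequence $p(n)=\langle e_n,T_te_n\rangle$ is summable and satisfies
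$$
\sum_n|p(n+\hat\mu)-p(n)|^2\le\|[O_\mu,T_t]\|_{HS}^2 .
$$
Let $\Delta(k)=\sum_\mu|e^{ik_\mu}-1|^2$ on the dual torus, with normalised measure $dk$. By Cauchy--Schwarz and Parseval,
$$
p(0)^2\le\int\frac{dk}{\Delta(k)}\int\Delta(k)|\hat p(k)|^2dk\le\int\frac{dk}{\Delta(k)}\;\sum_\mu\|[O_\mu,T_t]\|^2_{HS}.
$$
The integral of $1/\Delta$ is finite in three dimensions. So (\ref{hs}) gives $p(0)\to0$, which contradicts $T_t\to1$.
\end{proof}

\subsection{A covariant representation}

Each Gaussian measure thus singles out a background. The remedy is to average over backgrounds, with a weight that is itself quasi-invariant. We use the following consequence of a theorem of Shavgulidze \cite{Sh1,Sh2}; see also \cite{Shi}.

\begin{quote}\it
Let $Y$ be a closed smooth manifold. For arbitrarily large $r$, the group $\Diff^r(Y)$ of $C^r$ diffeomorphisms carries a Borel probability measure that is quasi-invariant under left multiplication by all smooth diffeomorphisms isotopic to the identity.
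\end{quote}

The identity component of $\Diff(Y)$ is a normal subgroup of countable index. A convex combination, with positive weights, of the translates of this measure by coset representatives is therefore quasi-invariant under all of $\Diff(Y)$.

The theorem concerns diffeomorphisms only. We obtain gauge transformations as well by applying it to the six-dimensional total space $P$. Let $\ca^k$ be the separable Banach space of $C^k$ connections.

\begin{thm}\label{cov}
For every integer $k\ge0$ there is a Borel probability measure $\mu$ on $\ca^k$, with full support, that is quasi-invariant under all smooth translations and under $\Aut$. The separable Hilbert space $\mathcal H=L^2(\ca^k,\mu;\hh)$ carries a faithful representation $\pi$ of $\QHD$ and a unitary representation $V$ of $\Aut$, such that
\begin{equation}\label{covariance}
V_\Phi\,\pi(fe^X)\,V_\Phi^{-1}=\pi\big((\phi_*f)e^{\phi_*X}\big),\qquad V_\Phi\,\pi(U_\omega)\,V_\Phi^{-1}=\pi(U_{\Phi_*\omega}).
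\end{equation}
The maps $X\mapsto\pi(e^X)$, $\omega\mapsto\pi(U_\omega)$ and $\Phi\mapsto V_\Phi$ are strongly continuous in the $C^\infty$ topologies.
\end{thm}

\begin{proof}
\underline{The backgrounds.} Put $q=k+4$ and choose $r\ge q+2$ for which the quoted theorem holds with $Y=P$. By a background we mean a pair $\mathfrak b=(g,B)$ of a metric and a connection on $M$, both of class $C^{r-1}$.

Fix a smooth metric $h$ on $P$. For $\chi\in\Diff^r(P)$ average $\chi_*h$ over the right action of $SU(2)$. The result is an invariant $C^{r-1}$ metric on $P$. As in Kaluza--Klein theory, the orthogonal complements of the fibres form a connection $B$, and the metric on these complements descends to a metric $g$ on $M$. This defines a continuous map $\chi\mapsto\mathfrak b(\chi)$. Elements of $\Aut$ commute with the right action, so
$$
\mathfrak b(\Phi\circ\chi)=\Phi\cdot\mathfrak b(\chi).
$$
The image $\beta$ of Shavgulidze's measure is therefore a probability measure on backgrounds that is quasi-invariant under $\Aut$.

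\underline{The measure.} For a background $\mathfrak b$ let $\nabla$ combine $B$ with the Levi-Civita connection of $g$, and put
$$
\|\omega\|_{\mathfrak b}^2=\sum_{i=0}^q\int_M|\nabla^i\omega|_g^2\;d\mathrm{vol}_g .
$$
The coefficients of $\nabla$ are $C^{r-2}$, so this norm is equivalent to a fixed Sobolev norm $H^q$. We can thus write $\|\omega\|^2_{\mathfrak b}=\langle\omega,R_{\mathfrak b}\omega\rangle_{H^q}$, where $R_{\mathfrak b}$ is positive, invertible and norm continuous in $\mathfrak b$.

Let $(\omega_n)$ be an orthonormal basis of $H^q$ and let $x_n$ be independent standard Gaussians. In three dimensions the inclusion $H^q\subset H^{q-2}$ is Hilbert--Schmidt, and $H^{q-2}\subset C^k$. So the series
$$
B+\sum_nx_nR_{\mathfrak b}^{-1/2}\omega_n
$$
converges almost surely in $\ca^k$. Its law $\mu_{\mathfrak b}$ depends measurably on $\mathfrak b$. It is the unique Gaussian measure with mean $B$ and Cameron--Martin space $(H^q,\|\cdot\|_{\mathfrak b})$. It therefore has full support and is quasi-invariant under smooth translations \cite{Bo}. Since $\|\Phi_*\omega\|_{\Phi\cdot\mathfrak b}=\|\omega\|_{\mathfrak b}$, uniqueness shows that $\Phi$ maps $\mu_{\mathfrak b}$ to $\mu_{\Phi\cdot\mathfrak b}$. We define
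$$
\mu=\int\mu_{\mathfrak b}\;d\beta(\mathfrak b).
$$
A Borel set is $\mu$-null exactly when it is $\mu_{\mathfrak b}$-null for $\beta$-almost every $\mathfrak b$. Translations preserve this condition for each $\mathfrak b$. Automorphisms preserve it because $\beta$ is quasi-invariant. Full support is inherited from the $\mu_{\mathfrak b}$.

\underline{The representation.} We have $\|e^X(A)-e^X(A')\|\le\mathrm{const}\,\|A-A'\|_\infty$. So every $F$ in the algebra generated by $\HD$ and its translates extends to a norm continuous function on $\ca^k$, with the same supremum. Let $\mu^\omega$ and $\mu^\Phi$ be the images of $\mu$ under $A\mapsto A+\omega$ and under $\Phi$. We set
\begin{align*}
(\pi(F)\Psi)(A)&=F(A)\Psi(A),\\
(\pi(U_\omega)\Psi)(A)&=\Big(\frac{d\mu^\omega}{d\mu}(A)\Big)^{1/2}\Psi(A-\omega),\\
(V_\Phi\Psi)(A)&=\Big(\frac{d\mu^\Phi}{d\mu}(A)\Big)^{1/2}u_\Phi\Psi(\Phi^{-1}\cdot A).
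\end{align*}
The chain rule for Radon--Nikodym derivatives shows that the last two lines define a unitary representation of $\Omega^1(M,\mathfrak{su}(2))\rtimes\Aut$. The relations of $\QHD$ hold pointwise in $A$, and (\ref{covariance}) follows from (\ref{natural}).

A non-zero element of $\QHD$ is a finite sum $\sum_iF_iU_{\omega_i}$ with distinct $\omega_i$ and with $F_1(A_0)\psi\ne0$ for some $A_0$ and $\psi$. Apply it to $\psi$ times the indicator function of a small ball around $A_0-\omega_1$. The ball has positive measure and its translates by the $\omega_i$ are disjoint, so the result is non-zero. Thus $\pi$ is faithful.

\underline{Continuity.} For a continuous connection $A$ the map $X\mapsto e^X(A)$ is strongly continuous. Dominated convergence gives the same for $\pi(e^X)$.

The group $\Omega^1(M,\mathfrak{su}(2))\rtimes\Aut$ is Polish and acts continuously on $\ca^k$ and on $\hh$. The Radon--Nikodym derivatives can be chosen jointly Borel in the group element and $A$, as limits of ratios of measures over a refining sequence of finite partitions. So all matrix elements of the representation are Borel functions. A Borel homomorphism from a Polish group to the unitary group of a separable Hilbert space is strongly continuous \cite[Theorem 9.10]{Ke}.
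\end{proof}

By Stone's theorem the smeared electric fields, the Gauss constraints and the diffeomorphism constraints are all self-adjoint operators in $\mathcal H$. The constraints exponentiate to a true representation of $\Aut$, so there is no anomaly. By (\ref{covariance}) the gauge transformations commute with $\HD$. The overlap function does not vanish: for a constant vector $\Psi$ we have $\langle\Psi,\pi(U_\omega)\Psi\rangle>0$ for all $\omega$.

The same Hilbert space contains semi-classical states at every classical point. Let $A_0$ be a connection and $E$ a densitised triad, with pairing $(E,A)=\int E^\mu_jA^j_\mu$. Let $\chi_\delta$ be the normalised indicator function of the ball of radius $\delta$ around $A_0$, and put $\Psi=e^{i(E,A)/\kappa}\chi_\delta(A)\psi$. Strong continuity of $U_{\kappa\omega}$ and norm continuity of $F$ give
$$
\lim_{\delta\to0}\lim_{\kappa\to0}\;\langle\Psi,\pi(FU_{\kappa\omega})\Psi\rangle=e^{-i(E,\omega)}\langle\psi,F(A_0)\psi\rangle .
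$$

Covariance cannot be improved to invariance of a vector. A gauge invariant unit vector would give a gauge invariant probability measure $\|\Psi(A)\|^2d\mu$ on continuous connections. Some ball $\|A\|_\infty\le R$ has measure above $1/2$. But a gauge transformation whose derivative exceeds $2R$ somewhere maps this ball into its complement.

\section{The Dirac Hamiltonian}

We return to the local states. In section 7 of \cite{AG} the spatial Dirac operator is recovered up to terms of order $\kappa$. With (\ref{embedded}) these terms can be removed exactly.

An oriented $3$-manifold is parallelisable, so we can choose a $g$-orthonormal frame $X_1,X_2,X_3$. For $t>0$ define the symmetric element
$$
D_t=\frac{e^{\frac32at}}{t^2}\sum_{\mu=1}^3\sum_\pm\Big(E^{(1)}_{\pm tX_\mu}+3ct\,e^{\pm tX_\mu}\Big)\in\dQHD .
$$
Let $\mathbf e_j$ be the vector field dual to the one-form $E^j$. It is the classical triad, without density weight because $\psi$ is a half-density.

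\begin{prop}\label{dirac}
For every state of Theorem \ref{local} with smooth $\psi$,
$$
\lim_{t\to0}\rho(D_t)=\big\langle\psi,(\tau_j\nabla_{\mathbf e_j}+\nabla_{\mathbf e_j}\tau_j)\psi\big\rangle .
$$
For a given triad the limit is independent of $g$, $\kappa$ and $\Gamma$.
\end{prop}

\begin{proof}
For small $t$ the flow lines of $X=\pm X_\mu$ are embedded arcs of length $t$. By (\ref{embedded}),
$$
e^{\frac32(a+2cs+bs^2)t}\rho(W_{tX}(s))=\big\langle\psi,\exp\big(t(\nabla_X+sE(X))\big)\psi\big\rangle .
$$
The coefficient of $s$ on the right is
$$
t\,\langle\psi,E(X)\psi\rangle+\tfrac12t^2\langle\psi,\{\nabla_X,E(X)\}\psi\rangle+O(t^3).
$$
The first term cancels in the sum over signs. On half-densities we have $\{L_X,f\}=2L_{fX}$, and $\sum_\mu E^j(X_\mu)X_\mu=\mathbf e_j$. Hence $\sum_\mu\{\nabla_{X_\mu},E(X_\mu)\}=\{\nabla_{\mathbf e_j},\tau_j\}$.
\end{proof}

\section{Discussion}

We now have two kinematical settings for quantum holonomy theory, with complementary properties.

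The local states need no cut-off and have the form envisaged in \cite{AG}, once the electric field is given the variance that (\ref{unc}) requires. They are tied to one classical geometry. By Theorem \ref{overlap} they also remember the background metric, through the damping of Wilson loops, although the metric drops out of the Dirac operator. Our existence theorem covers a constant matrix $\Gamma$, that is, a scalar $A_q$ proportional to a Riemannian norm. We have not classified the states with a more general $A_q$.

The covariant representation is not ultralocal, but it contains all classical geometries in one separable Hilbert space. It has the gauge covariance asked for in \cite{AG3}, and diffeomorphism covariance as well. Its construction involves auxiliary choices, and we do not claim that the result is independent of them. What we prove is that its unitary equivalence class is unchanged by every automorphism of $P$.

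Three questions remain open. The first is whether a faithful, covariant and strongly continuous representation can be irreducible. Theorem \ref{nogauss} excludes Gaussian measures, but not measures in general. The second is how to solve the constraints, since $\mathcal H$ has no invariant vectors. The third is the gravitational Hamiltonian, which we have not constructed in either setting.

\end{document}
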